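\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\Xo}{{\mathcal X}}

\title{\bf A short proof of the symmetry of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give one short proof for both theorems of M.~Mari\c s on the symmetry of
$C^1$ minimizers under several integral constraints.

\medskip

\noindent
{\bf AMS subject classifications.} 35A15, 35B06, 35J20, 35J50.
\end{abstract}

\section{Introduction and main results}

This note is concerned with the variational problem
$$
\begin{array}{c}
\displaystyle
\mbox{minimize } E(u)=\int_\Om F(|x|,u,|\nabla u|)\,dx \quad\mbox{subject to}
\\[10pt]
\displaystyle
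Q_j(u)=\int_\Om G_j(|x|,u,|\nabla u|)\,dx=\la_j,\qquad j=1,\dots,k.
\end{array}
\leqno{(\Po)}
$$
Ground states and solitary waves are often constructed in this way, and one
would like to know how much of the symmetry of the problem they inherit.

O.~Lopes \cite{lop1,lop2} treated semilinear problems with one constraint. He
cut a minimizer along a hyperplane that bisects the constraint, observed that
the even extension of either half is again a minimizer, and concluded by unique
continuation. In geometry, M.~Hutchings \cite{H}, following an idea of
B.~White, used successive bisections to prove a symmetry theorem for least-area
enclosures of several volumes.

The general problem $(\Po)$ was settled by M.~Mari\c s \cite{M}. He replaced
unique continuation by the observation that, if all minimizers are $C^1$, their
normal derivatives vanish on bisecting hyperplanes. An application to least
energy solutions can be found in \cite{BJM}. The proof in \cite{M} shows
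quickly that each half of a bisected minimizer is rotationally symmetric about
an axis of codimension two. Most of its length goes into reconciling the two
axes. If they make an angle $\te$, there are four cases, according to whether
$\te/\pi$ is rational and to the parities of its numerator and denominator.
Translation invariant problems require a second proof with further cases. We
know of no shorter proof of the general results in the literature.

\medskip

Our aim is to prove these results without ever comparing the two axes. We look
instead at two bisecting hyperplanes that are {\it not orthogonal}. The set
where the angular derivative about their intersection is nonzero avoids both
hyperplanes and is a union of half-circles in two different ways. This forces
it to be empty (Lemma~5). The arithmetic of angles disappears, no induction is
needed, and both theorems are proved at once, for every $k$ in their range.
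Lemma~5 and the way it is used are, as far as we know, new. Lemmas~3 and~4 are
arguments from \cite{lop1,M}, which we prove again in full. Beyond elementary
analysis we use only the Borsuk-Ulam theorem.

\medskip

The setting is that of \cite{M}. The open set $\Om\subset\R^N$ is invariant
under rotations about the origin, and may be unbounded or disconnected. The
minimization takes place in a space $\Xo$ of functions $\Om\to\R^m$, for each
of which the integrands in $(\Po)$ belong to $L^1(\Om)$. A function is
{\it radially symmetric} with respect to an affine subspace $V$ if its value at
$x$ depends only on the orthogonal projection of $x$ onto $V$ and on the
distance from $x$ to $V$. It is then radially symmetric with respect to every
affine subspace containing $V$.

We describe a hyperplane as the zero set of a nonconstant affine function $a$,
and write $s_a$ for the reflection in it. The {\it fold} $v_a$ of a function
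$v$ is defined by
$$
v_a=v\ \mbox{ where } a\geq0,\qquad v_a=v\circ s_a\ \mbox{ where } a<0.
$$
The assumptions are the following.

\medskip

\noindent
{\bf A1.} If $v\in\Xo$, then $v_a\in\Xo$ for every nonzero linear function $a$.

\medskip

\noindent
{\bf A2.} Minimizers exist in $\Xo$, and all of them belong to $C^1(\Om)$.

\bigskip

\noindent
{\bf Theorem 1} (Mari\c s). {\it Let $0\leq k\leq N-2$. Under {\bf A1} and
{\bf A2}, each minimizer of $(\Po)$ is radially symmetric with respect to some
vector subspace of dimension $k$.}

\bigskip

When $\Om=\R^N$ and $F,G_1,\dots,G_k$ do not depend on $|x|$, we call the
problem $(\Po')$ and allow all hyperplanes:

\medskip

\noindent
{\bf A1'.} If $v\in\Xo$, then $v_a\in\Xo$ for every nonconstant affine function
$a$.

\bigskip

\noindent
{\bf Theorem 2} (Mari\c s). {\it Let $1\leq k\leq N-1$ and
$\la=(\la_1,\dots,\la_k)\neq0$. Under {\bf A1'} and {\bf A2}, each minimizer of
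$(\Po')$ is radially symmetric with respect to some affine subspace of
dimension $k-1$.}

\bigskip

Examples 6 and 7 of \cite{M} show that these dimensions cannot be lowered in
general. Section~2 contains the complete proof. Section~3 identifies the
subspace of symmetry and illustrates the roles of the lemmas.

\section{Proofs}

{\it Proof of Theorems 1 and 2.}
Let $L$ be the space of linear functions on $\R^N$ in the case of Theorem~1,
and the space of affine functions in the case of Theorem~2. (The latter is the
usual device in the proof of the ham sandwich theorem, see \cite{ST}.) In both
cases $N\geq2$ and
\begin{equation}\label{dim}
\dim L\geq k+2 .
\end{equation}
For $a,b\in L$ we write $a\perp b$ if $\nabla a\cdot\nabla b=0$, and we put
$$
\p_av=(\nabla a\cdot\nabla)v,\qquad R_{a,b}\,v=a\,\p_bv-b\,\p_av .
$$
The operator $R_{a,b}$ is bilinear and antisymmetric in $(a,b)$. If $\nabla a$
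and $\nabla b$ are orthonormal, we can complete $a,b$ to Cartesian coordinates
$(a,b,z)$, $z\in\R^{N-2}$, and then
\begin{equation}\label{polar}
R_{a,b}=\frac{\p}{\p\te},\qquad\mbox{where } a=r\cos\te,\quad b=r\sin\te .
\end{equation}
Each circle obtained by fixing $r$ and $z$ lies in $\Om$ as soon as it meets
$\Om$.

Let $G=(G_1,\dots,G_k)$. For a minimizer $v$ and $a\in L\setminus\{0\}$, set
$$
\Phi_v(a)=\int_\Om \mathrm{sgn}(a(x))\,G(|x|,v,|\nabla v|)\,dx\in\R^k .
$$
We say that $a$ {\it bisects} $v$ if $\Phi_v(a)=0$. Such an $a$ is nonconstant,
because in Theorem~2 we have $\Phi_v(\pm1)=\pm\la\neq0$. If $k=0$, every
$a\neq0$ bisects $v$. For $k\geq1$, bisecting functions are provided by the
following classical result \cite{B}.

\bigskip

\noindent
{\bf Borsuk-Ulam Theorem.} {\it Every continuous odd map $S^k\to\R^k$ has a
zero.}

\bigskip

\noindent
{\bf Lemma 3.} {\it Let $v$ be a minimizer.

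{\rm (i)} Every subspace of $L$ of dimension greater than $k$ has an element
that bisects $v$.

{\rm (ii)} If $a$ bisects $v$, then $v_a$ and $v_{-a}$ are minimizers, and
$\p_av=0$ on $\Om\cap\{a=0\}$.}

\medskip

{\it Proof.}
(i) The map $\Phi_v$ is odd. It is continuous on $L\setminus\{0\}$ by dominated
convergence, since $\{a=0\}$ has measure zero for $a\neq0$. Apply the
Borsuk-Ulam theorem on the unit sphere of a $(k+1)$-dimensional subspace.

(ii) Both folds belong to $\Xo$. A change of variables gives
$Q_j(v_{\pm a})=\la_j$ and $E(v_a)+E(v_{-a})=2E(v)$. Neither fold has smaller
energy than $v$, so both are minimizers. By {\bf A2}, $v_a$ is $C^1$. Since
$v_a\circ s_a=v_a$, we have $\p_av_a=0$ where $a=0$. Finally,
$\p_av=\p_av_a$ where $a>0$, and by continuity also where $a=0$.
\hfill$\Box$

\bigskip

\noindent
{\bf Lemma 4.} {\it Let $v$ be a minimizer with $v\circ s_a=v$, where $a\in L$
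is nonconstant. If $b$ bisects $v$ and $b\perp a$, then $R_{a,b}\,v=0$ in
$\Om$.}

\medskip

{\it Proof.}
Let $w$ be either of the minimizers $v_b$, $v_{-b}$. It is invariant under
$s_a$ and $s_b$, hence under $\sigma=s_a\circ s_b$. Every nonzero
$c\in\mathrm{Span}\{a,b\}$ satisfies $c\circ\sigma=-c$, so the change of
variables $\sigma$ gives $\Phi_w(c)=-\Phi_w(c)$. Thus $c$ bisects $w$.

Given $x\in\Om$, take $c=a(x)\,b-b(x)\,a$. Then $c(x)=0$, and
$R_{a,b}\,w(x)=\p_cw(x)=0$ by Lemma~3\,(ii) (or trivially, if $c=0$). As
$v=v_{\pm b}$ where $\pm b>0$, we get $R_{a,b}\,v=0$ where $b\neq0$, and then
in all of $\Om$ by continuity.
\hfill$\Box$

\bigskip

The next lemma is the main step. It assumes no symmetry of the minimizer.

\bigskip

\noindent
{\bf Lemma 5.} {\it If $a$ and $b$ bisect a minimizer $u$ and
$\nabla a\cdot\nabla b\neq0$, then $R_{a,b}\,u=0$ in $\Om$.}

\medskip

{\it Proof.}
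Suppose not. Then $b$ is not a multiple of $a$. Let $U$ be a connected
component of the nonempty open set $\{x\in\Om \mid R_{a,b}\,u(x)\neq0\}$. By
Lemma~3\,(ii), $R_{a,b}\,u$ vanishes where $a=0$ and where $b=0$. After
multiplying $a$ and $b$ by nonzero constants, we may therefore assume that
$$
U\subset\{a>0\}\cap\{b>0\},\qquad|\nabla a|=|\nabla b|=1 .
$$

{\it Step 1. $U$ is a union of half-circles in two ways.}
By (\ref{dim}) and Lemma~3, the minimizer $u_a$ is bisected by some
$a'\perp a$ with $|\nabla a'|=1$. Lemma~4 gives $R_{a,a'}\,u_a=0$. Use the
coordinates (\ref{polar}) of the pair $(a,a')$. In $\Om\cap\{a>0\}$, where
$u=u_a$, we then have $u=\ph(r,z)$ with $\ph$ of class $C^1$. Write
$b=\alpha a+\beta a'+c$, where $\alpha,\beta\in\R$ and $c$ is an affine
function of $z$ alone. In $\Om\cap\{a>0\}$ we obtain
$$
R_{a,b}\,u=R_{a,c}\,u
=a\,\Big(\nabla_zc\cdot\nabla_z\ph-\frac cr\,\frac{\p\ph}{\p r}\Big),
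$$
and the factor in parentheses does not depend on $\te$. Call {\it $a$-arcs} the
half-circles on which $r>0$ and $z$ are fixed and $|\te|<\pi/2$. They partition
$\{a>0\}$, and the formula shows that an $a$-arc which meets $U$ lies in $U$.

Exchanging $a$ and $b$, we find $b'\perp b$ with $|\nabla b'|=1$ such that $U$
is also a union of {\it $b$-arcs}. These are the half-circles in $\{b>0\}$
along which $R_{b,b'}$ is the angular derivative.

\smallskip

{\it Step 2. Some of these $b$-arcs would cross $\Pi=\{a=0\}$.}
Let $S\subset\Pi$ consist of the endpoints $\te=\pi/2$ of the $a$-arcs in $U$.
Then $S\subset\overline U$. Moreover, $S$ is nonempty and open in $\Pi$, being
the image of $U$ under the projection $(r,\te,z)\mapsto(r,z)$. Consider the
affine function
$$
h=R_{b,b'}\,a=(\nabla a\cdot\nabla b')\,b-(\nabla a\cdot\nabla b)\,b' .
$$
Its gradient is orthogonal to $\nabla a$, and is nonzero because
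$\nabla a\cdot\nabla b\neq0$. So neither $h$ nor $b$ vanishes identically on
$\Pi$, and we can choose $y\in S$ with $h(y)\neq0$ and $b(y)\neq0$. Since
$y\in\overline U$, we have $b(y)>0$.

Along the $b$-arc through $y$, the function $a$ has value $0$ and derivative
$h(y)\neq0$ at $y$. Hence this arc enters $\{a<0\}$, and so does the $b$-arc
through any point close enough to $y$. Taking that point in $U$, we contradict
$U\subset\{a>0\}$.
\hfill$\Box$

\bigskip

We can now prove the theorems. Let $u$ be a minimizer. For $x\in\R^N$, apply
Lemma~3\,(i) to the subspace $\{a\in L\mid a(x)=0\}$, as (\ref{dim}) allows. We
see that the hyperplanes bisecting $u$ cover $\R^N$. Thus there are infinitely
many of them, and they cannot be pairwise orthogonal. Choose linearly
independent $a,b$ that bisect $u$ and satisfy $\nabla a\cdot\nabla b\neq0$. By
Lemma~5, the vector space
$$
W=\{c\in L\mid R_{a,c}\,u=0\mbox{ in }\Om\}
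$$
contains $a$ and $b$, so $\dim W\geq2$. The identity
$a\,R_{c,d}=c\,R_{a,d}-d\,R_{a,c}$ and continuity give
\begin{equation}\label{all}
R_{c,d}\,u=0\quad\mbox{in }\Om\qquad\mbox{for all }c,d\in W .
\end{equation}

The space $W$ contains no nonzero constant. Otherwise we would be in the case
of Theorem~2, with $\p_au=-R_{a,1}\,u=0$. The integrable function
$G(u,|\nabla u|)$ would be constant in the direction $\nabla a$, hence zero
almost everywhere, contrary to $\la\neq0$. So $c\mapsto\nabla c$ is injective
on $W$, and
$$
V=\{x\in\R^N\mid c(x)=0\mbox{ for all }c\in W\}
$$
is a nonempty affine subspace of dimension $N-\dim W$, with normal space
$\{\nabla c\mid c\in W\}$. In the case of Theorem~1 it is a vector subspace.

Let $x,y\in\Om$ have the same projection $p$ onto $V$, with $|x-p|=|y-p|$.
Choose $c,d\in W$ whose gradients are orthonormal and span a plane containing
$x-p$ and $y-p$. By (\ref{polar}) and (\ref{all}), $u$ is constant on a circle
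through $x$ and $y$. Hence $u$ is radially symmetric with respect to $V$.

It remains to bound $\dim V$. Since $V\subset\{a=0\}$, we now know that
$u\circ s_a=u$. Therefore every $c$ that bisects $u$ belongs to $W$: by Lemma~4
if $c\perp a$, and by Lemma~5 otherwise. By Lemma~3\,(i), a complement of $W$
in $L$ has dimension at most $k$. Consequently
$$
\dim V=N-\dim W\leq N-\dim L+k .
$$
The right-hand side is $k$ in Theorem~1 and $k-1$ in Theorem~2. Any subspace of
this dimension that contains $V$ has the required property.
\hfill$\Box$

\section{Remarks and examples}

{\bf Remark 6.}
The subspace $V$ constructed above is the intersection of all hyperplanes
$\{c=0\}$, $c\in L$, that bisect $u$. Indeed, we have seen that every bisecting
$c$ lies in $W$. Conversely, if $c\in W\setminus\{0\}$, then $V\subset\{c=0\}$,
so $u\circ s_c=u$ and $c$ bisects $u$.

\bigskip

\noindent
{\bf Example 7.}
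The vanishing of normal derivatives on as many hyperplanes as Lemma~3 provides
does not by itself imply symmetry. Let $N=2$, $k=1$, and let $K$ be a smooth
convex body of constant width that is not a disc. The function
$w=\mathrm{dist}(\cdot,K)^2$ is $C^1$ and is not radial about any point. Each
normal line of $\p K$ is normal at both points where it meets $\p K$, so along
such a line $\nabla w$ is parallel to the line. There is a normal line in every
direction and through every point. This is why Lemma~3 has to be applied to the
folds of $u$ as well as to $u$.

\bigskip

\noindent
{\bf Example 8.}
The argument of Lemma~5 does not extend to orthogonal hyperplanes. In $\R^4$
take $w=x_1^2+x_2^2$ and $(a,a',b,b')=(x_1,x_2,x_3,x_4)$. Then $w$ is invariant
under $s_a$ and $s_b$, and $R_{a,a'}\,w=R_{b,b'}\,w=0$, but
$R_{a,b}\,w=-2x_1x_3$. This is why orthogonal pairs are handled by Lemma~4,
after one hyperplane of symmetry has been found.

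\end{document}
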